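# Positive area hedgehogs for entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas constructed a non-linearizable germ with a hedgehog of positive area and asked whether an entire function can have one. We show that it can. In fact the dynamics on any hedgehog, or on any Siegel compact, is smoothly conjugate to that of a transcendental entire function. We also show that the fixed point can be a Lebesgue density point of a hedgehog exactly when the rotation number satisfies $\sum q_n^{-1}\log\log q_{n+1}=\infty$. For certain non-Brjuno rotation numbers, every hedgehog has zero area.

## 1. Introduction

Consider a holomorphic germ $f(z)=e^{2\pi i\alpha}z+O(z^2)$ with $\alpha$ irrational, and let $p_n/q_n$ be the convergents of $\alpha$. By theorems of Brjuno and Yoccoz [Y95], all such germs are linearizable exactly when $\sum q_n^{-1}\log q_{n+1}<\infty$. A *Siegel compact* of $f$ is a full continuum $K\ne\{0\}$ containing $0$ such that $f$ is univalent near $K$ and $f(K)=K$. Pérez-Marco proved that these always exist [PM97]. When $f$ is non-linearizable they are called *hedgehogs*, and they have empty interior (see [PM26]).

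Biswas [B16] constructed germs with hedgehogs of positive area, for rotation numbers produced by the construction. He asked whether this can happen for entire functions, in particular polynomials. For quadratic polynomials it cannot: Cheraghi [Che] for high type, and Lim [L] in general, proved that the postcritical set, which contains the hedgehogs, has zero area. We answer the question for entire functions, with a stronger conclusion and the optimal arithmetic condition for that conclusion.

**Theorem 1.1.** *For irrational $\alpha$ the following are equivalent.*

1. $\displaystyle\sum_n \frac{\log\log q_{n+1}}{q_n}=\infty$.
2. *Some non-linearizable germ of rotation number $\alpha$ has a hedgehog of which $0$ is a Lebesgue density point.*
3. *Some transcendental entire function with a non-linearizable fixed point of rotation number $\alpha$ at $0$ has such a hedgehog.*

*In particular, entire functions with hedgehogs of positive area exist for a residual set of $\alpha$.*

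The series in (1) is the one that governs small cycles in [PM93]. The passage from germs to entire functions needs no hypothesis:

**Theorem 1.2.** *Let $K$ be a Siegel compact of a germ $g$ with irrational rotation number. There are a transcendental entire function $f$ without critical points and a $C^\infty$ diffeomorphism $h$ of $\mathbb C$ fixing $0$ such that*
$$f\circ h=h\circ g\quad\text{and}\quad\bar\partial h=0\qquad\text{on }K.$$
*Moreover $f'(0)=g'(0)$, and $h(K)$ is a Siegel compact of $f$. It is a hedgehog if $K$ is one.*

Applying this to rotations and to the examples of [B16], [B08] and [C] gives the following.

**Corollary 1.3.** *Every irrational number is the rotation number of a Siegel disk of a transcendental entire function. There are entire functions with a hedgehog whose fixed point is inaccessible, with a hedgehog of Hausdorff dimension one, and with a bounded Siegel disk whose boundary is a pseudo-circle.*

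The first assertion contrasts with the recent proof that non-linear polynomials have Siegel disks only for Brjuno rotation numbers [BCR], [DLZ].

One might expect positive area to be possible for every non-Brjuno number. This is false:

**Theorem 1.4.** *There is a non-Brjuno number $\alpha$ such that every hedgehog of every germ with rotation number $\alpha$ has zero area.*

We do not settle the case of polynomials of degree at least three. Nor do we determine exactly which $\alpha$ allow positive area without the density requirement.

Section 2 develops Pérez-Marco's quasi-invariant curves [PM18]. Section 3 proves Theorem 1.2 by quasiconformal surgery in the manner of [S], together with a step resembling the exposing of points in [FW]. Section 4 constructs the germs, by a quantitative version of the scheme of Pérez-Marco, Chéritat [C] and Biswas [B16]. Section 5 proves the obstructions, by finding holes at many scales as in [Che] and [L].

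We write $E(\xi)=e^{2\pi i\xi}$, $T_a(\xi)=\xi+a$, $\mathbb D_R=\{|z|<R\}$, $\mathbb H_y=\{\operatorname{Im}\xi>y\}$ and $\mathbb H=\mathbb H_0$. Recall that $q_n$ grows at least geometrically, that $1/(2q_{n+1})<|q_n\alpha-p_n|<1/q_{n+1}$, and that the points $j\alpha$, $0\le j<q_n$, are $2/q_n$-dense modulo $1$.

## 2. Quasi-invariant curves

We use Theorems 1 and 2 of [PM97]. If $f$ and $f^{-1}$ are univalent near the closure of a Jordan domain $U\ni0$, then $f$ has a Siegel compact $L\subset\overline U$ meeting $\partial U$. Moreover the Riemann map of $\hat{\mathbb C}\setminus L$ conjugates $f$ to a map which extends to an analytic circle diffeomorphism of rotation number $\alpha$. Call a Siegel compact with this last property *regular*. Regularity is preserved by conformal conjugacies defined near $L$.

Fix a regular $L$. Let $\psi:\mathbb H\to\mathbb C\setminus L$ be the $1$-periodic universal covering and $G$ a lift of $f$, holomorphic near $\mathbb R$. Put
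$$m_n(x)=\operatorname{dist}(G^{q_n}(x)-x,\mathbb Z),\qquad M_n=\max m_n,\qquad x_j=G^j(x).$$
Then $M_n\to0$, and Yoccoz's estimates [Y84] give, for $|j|\le2q_{n+1}$,
$$\sum_{|i|\le 2q_{n+1}}m_n(x_i)\le C,\qquad|\log DG^{q_n}|\le CM_n^{1/2},\qquad|D\log DG^j(x)|\le \frac{CM_n^{1/2}}{m_n(x)}.$$
(The range $0\le j\le q_{n+1}$ treated there extends by composing and inverting.) Hence $m_n'=o(1)$ and $DG^j(x)=(1+o(1))m_n(x_j)/m_n(x)$. With Denjoy's theorem we also obtain:

- $\int_0^1dx/m_n\asymp q_{n+1}$;
- modulo $1$, every $x'$ is within $3m_n(x')$ of some $x_j$ with $0\le j<q_{n+1}$;
- $m_n\le(1+o(1))m_{n-1}$, and $m_{n-1}\le(2+o(1))m_n$ when $q_{n+1}=q_n+q_{n-1}$.

Define $\eta_n(\psi(x+iy))=y/m_n(x)$, and $\eta_n=0$ on $L$. For fixed $\tau$, the Jordan domains $\Omega_n(\tau)=\{\eta_n<\tau\}$ shrink to $L$. The next lemma is a form of the Denjoy–Yoccoz lemma [PM18].

**Lemma 2.1.** *There is an absolute constant $\tau_0$ such that the following hold as $n\to\infty$, uniformly for $\tau$ in compact subsets of $(0,\infty)$.*

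(a) *For $|j|\le2q_{n+1}$, the map $f^j$ is univalent on $\Omega_n(\tau)$, and $\eta_n\circ f^j=(1+o(1))\eta_n$ there.*

(b) *If $z,z'\in\partial\Omega_n(\tau)$, some $f^j(z)$ with $0\le j<q_{n+1}$ is within hyperbolic distance $3/\tau+o(1)$ of $z'$ in $\mathbb C\setminus L$. If $\tau\ge\tau_0$, then $|f^j(z)-z'|\le\frac12\operatorname{dist}(z',L)$.*

(c) *If $\tau\ge\tau_0$ and $z\in\partial\Omega_n(\tau)$, then $|f^k(z)-z|\le(C/\tau)\operatorname{dist}(z,L)$ for $k=q_n,q_{n+1}$. The vector $f^{q_n}(z)-z$ makes an angle at most $C/\tau$ with the suitably oriented curve $\partial\Omega_n(\tau)$. Here $C$ is absolute.*

**Proof:** Let $w=x+i\sigma m_n(x)$ with $0<\sigma\le\tau$. Put $d_j=DG^j(x)$, $u_j=G^j(w)-x_j$ and $t_j=d_j/u_j$. Taylor's formula gives
$$t_{j+1}=t_j-\tfrac12d_j\,(G''/G')(x_j)+O(d_j|u_j|).$$
The middle terms sum to $-\frac12D\log DG^j(x)=o(|t_0|)$. As long as $|t_i|\ge|t_0|/2$, we have $|u_i|\le2\sigma m_n(x)d_i=O(M_n)$ and $\sum d_i|u_i|=O(M_n/m_n(x))=o(|t_0|)$. By induction $t_j=t_0(1+o(1))$, that is,
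$$G^j(w)=x_j+i\sigma m_n(x_j)(1+o(1)).$$
The same holds for negative $j$. All three assertions follow from this formula, the facts listed above, and Koebe's theorem for $\psi$. $\diamond$

Increase $\tau_0$ so that $C/\tau_0$ is small, and let $\tau\ge\tau_0$. By the maximum principle, $f^{q_n}\to\mathrm{id}$ uniformly on $\Omega_n(\tau)$. Likewise $|f^{q_n}(z)/z-1|\le C/\tau$ on $\Omega_n(\tau)$ and on $\Omega_{n-1}(\tau)$. On both domains we can therefore define the vector field
$$X_n=z\log\bigl(f^{q_n}(z)/z\bigr)\,\partial_z .$$

**Lemma 2.2.** *For large $n$, one of $\pm X_n$ is within angle $\pi/8$ of the positive tangent all along $\partial\Omega_n(\tau)$. In $\Omega_n(\tau)$ the field vanishes only at $0$. Primitives of its dual form $\omega$ are injective on simply connected subdomains of $\Omega_n(\tau)\setminus\{0\}$. The only periodic point in $L$ is $0$.*

**Proof:** The first assertion follows from Lemma 2.1(c), and the second from the argument principle. The function $\exp\bigl(2\pi i(q_n\alpha-p_n)\int\omega\bigr)$ is holomorphic with one simple zero. Its argument is strictly monotone along the boundary, so it is univalent. Finally, since $f^{q_n}\to\mathrm{id}$, a periodic point in $L$ is fixed by $f^{q_n}$ for large $n$, and so is a zero of $X_n$. $\diamond$

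**Lemma 2.3.** *Let $O$ be an open round disk disjoint from $L$, let $p\in\partial O\cap L$, and let $V$ be a neighbourhood of $L$. There are a compact set $Y\subset O$, an integer $m$, an open set $S$ and a Jordan domain $\Omega$, with $L\subset S\Subset\Omega\Subset V$, such that:*

(a) *every orbit starting on $\partial\Omega$ enters $\operatorname{int}Y$ within $m$ steps, without leaving $V$;*

(b) *$f(S\setminus Y)\subset S$.*

*Moreover, for some $k\ge1$ and some $z$ on the radius of $O$ through $p$, the arc $f^k([p,z])$ ends in $O$ and lies as close to $p$ as we please.*

**Proof:** Take $n$ large. Each curve $\partial\Omega_n(\tau)$ with $\tau_0\le\tau\le4\tau_0$ crosses this radius. Choose $Y$ whose interior contains the closed disks $\overline B(z',|z'-p|/2)$ about all the crossing points $z'$. By Lemma 2.1(b), every point with $\tau_0\le\eta_n\le4\tau_0$ enters $\operatorname{int}Y$ within $m=q_{n+1}$ steps.

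Let $\Omega=\Omega_n(4\tau_0)$. Let $S$ be the union of the orbits starting in $\Omega_n(\tau_0)$, each stopped on entering $Y$. It is open, and $S\subset\Omega_n(2\tau_0)$ by Lemma 2.1(a). For the last assertion take $k=q_n$, let $z$ be the first point of the radius on $\partial\Omega$, and use Lemma 2.1(c). $\diamond$

**Corollary 2.4.** *Every Siegel compact $K$ is strictly contained in a regular one.*

**Proof:** Take a small Jordan neighbourhood $U$ of $K$ and a regular $L\subset\overline U$ meeting $\partial U$. Near a point of $L\cap\partial U$ there is a disk $O$ touching $L$ and disjoint from $K\cup L$. If $K\not\subset L$, then for small $V$ the continuum $K$ meets $\partial\Omega$. An orbit in $K$ then enters $O$, a contradiction. $\diamond$

## 3. Realization by entire functions

Put $R(L)=\max_L|z|$. Call $(f,L)$ *normalized* if $L$ is a regular Siegel compact of $f$, and $f$ is holomorphic without critical points near $\overline{\mathbb D}_{R(L)}$. We alternate two operations. One enlarges the domain of $f$ as far as $L$ reaches, and the other makes $L$ reach farther.

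Given a Beltrami coefficient $\mu$, let $\theta$ be the quasiconformal map with coefficient $\mu$ fixing $0$ and $1$. If $F$ is quasiregular and $F^*\mu=\mu$ on an open set $Z$, then $\theta F\theta^{-1}$ is holomorphic on $\theta(Z)$. Also $\theta\to\mathrm{id}$ locally uniformly as $\|\mu\|_\infty\to0$.

### 3.1. Enlarging the domain

**Lemma 3.1.** *Let $L$ be regular for $f$, and let $f$ be locally univalent on a simply connected domain $Z\supset L$. There are normalized pairs $(f_\epsilon,L_\epsilon)$, conjugate to $(f,L)$ by conformal maps $\phi_\epsilon$ defined near $L$, such that as $\epsilon\to0$:*

- *$\phi_\epsilon\to\mathrm{id}$ on a fixed neighbourhood of $L$;*
- *$f_\epsilon\to f$ locally uniformly on $Z\cap\mathbb D_{R(L)}$.*

**Proof:** Apply Lemma 2.3 with $V\Subset Z$ and with $O$ externally tangent to $\mathbb D_{R(L)}$ at a point of $L$. Choose $R'>R(L)$ with $Y\cap\overline{\mathbb D}_{R'}=\emptyset$. Choose a thin closed annulus $A$ around $\partial\Omega$, disjoint from $\overline S$, on which property (a) still holds.

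Runge's theorem, applied to $\log f'$, gives entire functions $P_\epsilon$ without critical points converging to $f$ on $Z$. Let $F=f$ inside $A$ and $F=P_\epsilon$ outside $A$, and interpolate on $A$ with a fixed cutoff. For small $\epsilon$, the map $F$ is a local diffeomorphism, holomorphic off $A$, whose Beltrami coefficient tends to $0$. Every $F$-orbit starting in $A$ leaves $\mathbb D_{R'}$ within $m$ steps.

Let $\mu(z)$ be the Beltrami coefficient of $F^j$ at $z$, where $j\ge0$ is the first time that the orbit of $z$ is outside $\mathbb D_{R'}$. Put $\mu(z)=0$ if there is no such time, in which case the orbit never meets $A$. Then $F^*\mu=\mu$ on $\mathbb D_{R'}$. An orbit meets $A$ at most $m$ times before leaving, so $\|\mu\|_\infty\to0$. By property (b), $\mu=0$ on $S$. Take $f_\epsilon=\theta F\theta^{-1}$, $\phi_\epsilon=\theta|_S$ and $L_\epsilon=\theta(L)$. $\diamond$

### 3.2. Pulling out a point

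**Lemma 3.2.** *Let $(f,L)$ be normalized, let $R_0<R(L)<R_1$, and let $K\subset L\cap\mathbb D_{R(L)}$ be compact with $f(K)=K$. There are pairs $(f_\epsilon,L_\epsilon)$, conjugate to $(f,L)$ by conformal maps $\phi_\epsilon$ defined near $L$, such that:*

- *$f_\epsilon$ is locally univalent on a simply connected domain containing $\overline{\mathbb D}_{R_0}\cup L_\epsilon$;*
- *$R(L_\epsilon)>R_1$;*
- *$f_\epsilon\to f$ on $\overline{\mathbb D}_{R_0}$, and $\phi_\epsilon\to\mathrm{id}$ on a fixed neighbourhood of $K$.*

**Proof:** We pull an outermost point of $L$ along a ray. Its preimages must move too, until we reach one near which $f$ may be changed.

*Step 1: two free ends.* Choose $p\in L$ with $|p|=R(L)$. Let $f^{-1}$ denote the inverse branch near $L$. The points $\zeta_j=f^{-j}(p)$ are distinct by Lemma 2.2, and lie outside $K$. Put $\gamma_0(t)=p(1+t)$, and $\gamma_j=f^{-j}\circ\gamma_0$ on a small closed disk $\Delta$ about $0$, which we shrink as needed. The set $\gamma_j(\Delta\cap\{\operatorname{Re}t\ge0\})$ meets $L$ only at $\zeta_j$.

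Apply the last part of Lemma 2.3 to $f^{-1}$. It gives $k\ge1$ such that $|\zeta_k|>R_0$ and such that $\gamma_k(t)$, for small $t>0$, lies in the unbounded component of $\mathbb C\setminus(\overline{\mathbb D}_{R_0}\cup L)$.

Remove two disjoint channels, ending at $\zeta_0$ and $\zeta_k$, from a disk slightly larger than $\mathbb D_{R(L)}$. We obtain a smooth Jordan domain $W$ such that:

- $f$ is locally univalent near $\overline W$;
- $W\supset(\overline{\mathbb D}_{R_0}\cup L)\setminus\{\zeta_0,\zeta_k\}$;
- $W\cap\gamma_i(\Delta)=\gamma_i(\Delta\cap\{\operatorname{Re}t<0\})$ for $i=0,k$;
- $\gamma_0((0,\infty))$ misses $\overline W$.

*Step 2: arcs.* For $j=1,\dots,k-1$ in turn, we extend $\gamma_j$ to a smooth simple arc $[0,\infty)\to\mathbb C$ tending to $\infty$. Lift $\gamma_{j-1}$ by $f$, starting at $\zeta_j$, until the lift first meets $\partial W$. This happens at some time $t_j$, since $f(\overline W)$ is bounded.

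For $t>0$ the lift avoids $L$, because $f(L)=L$. It avoids $\gamma_0$ by the choice of $W$. It avoids $\gamma_i$ for $0<i<j$, since otherwise $\gamma_{j-1}$ would meet $\gamma_{i-1}$. After denting $\partial W$ slightly we may assume that the crossing is transverse. Continue the arc to infinity outside $\overline W$, avoiding the previous arcs.

Fix $T>\max t_j$ with $|\gamma_0(T)|>R_1$. Shrink $\Delta$ so that the disks $\gamma_j(\Delta)$, $0\le j\le k$, are disjoint, avoid $K$, and meet the arcs only in their own initial segments. Extend $\gamma_1,\dots,\gamma_{k-1}$ to smooth embeddings of a neighbourhood of $\Delta\cup[0,T+1]$, so that
$$\bar\partial\gamma_j=0\ \text{ on }\Delta\cup[0,T+1],\qquad f\circ\gamma_j=\gamma_{j-1}\ \text{ near }\Delta\cup[0,t_j].$$
To do so, lift near $[0,t_j]$, use $\gamma_j(x)+iy\gamma_j'(x)$ farther on, and patch the two.

Choose a neighbourhood $V$ of $L$ whose closure meets each arc only inside its own disk $\gamma_j(\operatorname{int}\Delta)$. We may assume that $f$ is injective on $V\cup\bigcup\gamma_j(\Delta)$. Apply Lemma 2.3 with a disk $O\subset\gamma_k(\Delta\cap\{\operatorname{Re}t>0\})$ touching $L$ at $\zeta_k$, obtaining $S$ and $Y$. Then choose an open disk $\Delta'\Subset\Delta$ about $0$ with $\gamma_j(\Delta')\subset S$ for $0\le j\le k$.

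*Step 3: fingers.* Let $\rho$ be a cutoff supported in $\Delta'$ and equal to $1$ near $0$. With $\epsilon'=e^{-T/\epsilon}$, put
$$\beta(t)=t-\epsilon\rho(t)\log(\epsilon'-t),\qquad H=\{\operatorname{Re}t<0\}\cup\mathbb D_{\epsilon'/2}.$$
On the half-plane $\operatorname{Re}t<\epsilon'$ we have $\operatorname{Re}\partial\beta\ge1-O(\epsilon)$ and $\bar\partial\beta=O(\epsilon)$. So $\beta$ is injective there, with Beltrami coefficient $O(\epsilon)$. Also $\beta(0)=T$. The set $\beta(H\cap\Delta')$ is a slightly deformed half-disk with a finger of width about $\pi\epsilon$ along $[0,T]$.

Put $N_j=\gamma_j\beta(H\cap\Delta')$ for $j<k$, and $N_k=\gamma_k(H\cap\Delta')$. For small $\epsilon$, each finger with $0<j<k$ crosses $\partial W$ once. Therefore
$$Z=\bigl(W\setminus\gamma_0(\Delta')\bigr)\cup N_0\cup\dots\cup N_k$$
is a simply connected domain. Define $F$ on $Z$ by
$$F=\begin{cases}f\circ\gamma_0\circ\beta^{-1}\circ\gamma_0^{-1}&\text{on }N_0,\\ \gamma_{j-1}\circ\gamma_j^{-1}&\text{on }N_j,\ 0<j<k,\\ \gamma_{k-1}\circ\beta\circ\gamma_k^{-1}&\text{on }N_k,\\ f&\text{elsewhere.}\end{cases}$$
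These formulas fit together to give a quasiregular local diffeomorphism. It equals $f$ on a fixed neighbourhood of $\overline{\mathbb D}_{R_0}$.

*Step 4: straightening.* Let $S^*=S\setminus\bigcup_{j<k}\gamma_j(\Delta\setminus H)$, an open neighbourhood of $L$. Define $B$ on $S^*$ as $\gamma_j\beta\gamma_j^{-1}$ on $\gamma_j(\Delta)$ for $j<k$, and as the identity elsewhere. By the choice of $V$, this is an embedding. Its Beltrami coefficient tends uniformly to $0$. Also $B(L)\subset Z$, and $B(S^*)$ contains every $N_j$.

We claim that
$$z\in S^*,\ B(z)\in Z\quad\Longrightarrow\quad f(z)\in S^*,\ \ F(B(z))=B(f(z)).$$
Such a point $z$ is not in $\gamma_k(\Delta\setminus H)$. This set contains $Y$ for small $\epsilon$, so $f(z)\in S$. If $f(z)=\gamma_j(t)$ with $j<k$ and $t\in\Delta$, then injectivity gives $z=\gamma_{j+1}(t)$. Hence $t\in H$, so $f(z)\in S^*$ and both sides equal $\gamma_j\beta(t)$. Otherwise both sides equal $f(z)$. This proves the claim.

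On $B(S^*)$ let $\mu$ be the Beltrami coefficient of $B^{-1}$. If an orbit reaches $B(S^*)$ without first leaving $Z$, pull $\mu$ back along it from the first entry. This pullback is by holomorphic maps. Put $\mu=0$ elsewhere. By the claim, $F^*\mu=\mu$ on $Z$, and $\|\mu\|_\infty\to0$. Take $f_\epsilon=\theta F\theta^{-1}$ and $\phi_\epsilon=\theta\circ B$. Then $\phi_\epsilon$ is conformal and $\phi_\epsilon(p)\to\gamma_0(T)$. $\diamond$

### 3.3. Iteration

**Proof of Theorem 1.2:** Choose a regular $L\supsetneq K$. Conjugate by $z/(1-z/a)$, with $a\notin L$ close to $L\setminus K$. For suitable $a$ this arranges that $K\subset\mathbb D_{R(L)}$ and $g''(0)\ne0$. Lemma 3.1 then gives a normalized pair $(f_0,L_0)$ with the same two properties. The conjugacy so far agrees near $K$ with a diffeomorphism $h_0$ of $\mathbb C$.

Given $(f_n,L_n)$ and $h_n$, apply Lemma 3.2 to the set $h_n(K)$, and then apply Lemma 3.1. We obtain a normalized pair with
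$$R(L_{n+1})>2R(L_n),\qquad |f_{n+1}-f_n|<\epsilon_n\ \text{ on }\mathbb D_{R(L_n)/2},$$
where $\epsilon_n$ is as small as we like. Each of the two conjugacies tends to the identity on a fixed neighbourhood of the current copy of $K$. Cutting them off and composing with $h_n$ gives a diffeomorphism $h_{n+1}$. It is conformal near $K$, conjugates $g$ to $f_{n+1}$ there, and is arbitrarily $C^n$-close to $h_n$.

With sufficiently small choices, $h_n$ converges in $C^\infty$ to a diffeomorphism $h$, and $f_n$ converges to an entire function $f$ with $f''(0)\ne0$. The multiplier and the two identities on $K$ pass to the limit. By Hurwitz's theorem $f$ has no critical points. Since it is not affine, it is transcendental. Being injective on $h(K)$, it is univalent near $h(K)$.

Finally, a Siegel compact of a linearizable germ meets, and hence contains, every small invariant circle. So $f$ is non-linearizable if $0\notin\operatorname{int}K$. $\diamond$

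In the last example of Corollary 1.3, the image of Chéritat's disk is the whole Siegel disk of $f$, since a proper invariant subdisk has analytic boundary.

## 4. Construction of examples

We now prove that (1) implies (2) in Theorem 1.1. We work in the coordinate $\xi$, where $z=E(\xi)$.

### 4.1. Approximation by combs

Let $Q=q_n$ and $Q'=q_{n+1}$, and suppose that $\lambda:=\log\log Q'\ge Q^{1/2}$. Let $w:[0,\infty)\to[4,Q^{1/4}]$ be a non-increasing step function. Let $s\ge1/Q$ satisfy
$$Q\int_0^sw(y)\,dy\le\kappa\lambda,$$
where $\kappa$ is a small absolute constant.

The *comb* $U$ is $\mathbb H$ minus the closure of the union of the disks with centre $j/Q+iy$ and radius $1/(Qw(y))$, for $j\in\mathbb Z$ and $0\le y\le s$. We call the lines $\operatorname{Re}\xi=(j+\frac12)/Q$ its *midlines*.

Let $g$ be the positive harmonic function on $U$ vanishing on $\partial U$ with $g-\operatorname{Im}$ bounded. Put $g^*(y)=\sup\{g(\xi):\operatorname{Im}\xi\le y\}$ and $b=g^*(1/Q)$. By reflection, the maximum of $g$ on a horizontal line is attained on the midlines. Let $\chi:\mathbb H_{-b}\to U$ be a conformal map commuting with $T_{1/Q}$, so that $\operatorname{Im}\chi^{-1}=g-b$.

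**Lemma 4.1.** *If $\kappa$ is small and $Q$ is large, the following hold.*

(a) *$y-s-1/Q\le g(x+iy)\le(y-s)_++1/Q$ on $U$, and $1/\log Q'\le b\le1/Q$.*

(b) *Let $y_0\ge1/Q$ and $y\ge y_0+Q^{-1/2}$. Suppose that $y\ge s+4/Q$ or $\operatorname{dist}(Qx,\mathbb Z)\ge2/w(y+1/Q)$. Then $x+iy\in U$ and $\operatorname{Im}\chi^{-1}(x+iy)>g^*(y_0)$.*

(c) *There is an entire map $P$ commuting with $T_1$ such that*
$$|P-T_\alpha|\le Q'^{-1/2}\ \text{ on }\mathbb H_{-1},\qquad|\chi^{-1}P\chi-T_\alpha|\le b^4/Q'\ \text{ on }\mathbb H_{-b/2}.$$

**Proof:** Rescale $\xi$ and $g$ by $Q$, so that the period is $1$ and the comb has height $\ell=Qs$. Call a quantity *tame* if it is at most $e^{C\kappa\lambda}=(\log Q')^{C\kappa}$, with $C$ absolute. Thus $Q$ and $e^\ell$ are tame. For small $\kappa$, the exponential of each tame quantity below is at most $Q'^{1/10}$.

(a) The lower bound holds because $U\supset\mathbb H_{\ell+1}$. For the upper bound, compare $U$ with $\mathbb H\setminus(\mathbb Z+i[0,\ell])$. This domain is mapped onto $\mathbb H$ by the function $\Phi$ with $\cos\pi\Phi=\cos(\pi\xi)/\cosh(\pi\ell)$, and $\operatorname{Im}\Phi\le(y-\ell)_++1$. Harnack's inequality along a midline shows that $1/b$ is tame.

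(b) If $y\ge\ell+4$, use (a). Otherwise, below height $\ell$ the comb lies in strips of width $1$, so $g^*(y_0)\le Ce^{-\pi Q^{1/2}}g^*(y)$. The horizontal segment from $x+iy$ to the nearest midline stays at distance at least $Q^{-1/4}$ from $\partial U$. Hence $g(x+iy)\ge e^{-CQ^{1/4}}g^*(y)>2g^*(y_0)\ge g^*(y_0)+b$.

(c) In the rescaled coordinate the translation is $T_{p_n+\delta}$, with $|\delta|<1/Q'$. Put $e=\chi T_\delta\chi^{-1}-T_\delta$. It is a holomorphic function of $u=E(\xi)$, which we approximate on the closed Jordan domain $A=E(\{g\ge b/2\})\cup\{0\}$.

By Beurling's estimate, $\{g\ge b/2\}$ is at distance at least $\rho$ from $\mathbb C\setminus U$, with $1/\rho$ tame. Let $D$ be the set of points at distance more than $\rho/2$ from $\mathbb C\setminus U$. Harnack's inequality, applied horizontally and then along a midline, gives $g\ge\exp(-\text{tame})$ on $D$. By Koebe's theorem, $e$ is defined on $D$ and $|e|\le M=\exp(\text{tame})/Q'$ there.

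Let $G_A$ be the Green function of $\hat{\mathbb C}\setminus A$ with pole at $\infty$, extended by $0$. Join any point outside $D$ to $\{\operatorname{Im}\xi\le-1\}$ as follows. Go to a nearest point of $\mathbb C\setminus U$. If it lies in a removed disk, go on to the centre of that disk. Then go straight down. In the complement of $\{g\ge b/2\}$ this path has quasi-hyperbolic length $O(\kappa\lambda+\log(1/\rho))$, by the hypothesis on $\int w$. Harnack's inequality gives $G_A\circ E\ge\gamma$ outside $D$, with $\gamma\le1$ and $1/\gamma$ tame.

So $e$ is holomorphic and bounded by $M$ on $\{G_A<\gamma\}$. The Bernstein–Walsh theorem, in the form given by Faber series, provides polynomials of degree $d$ within $CM\gamma^{-C}e^{-d\gamma/2}$ of $e$ on $A$, with $C$ absolute. A tame degree therefore makes the error smaller than $1/Q'$ divided by any prescribed tame quantity.

Let $P$ be the translation plus this polynomial in $u$. The second estimate in (c) follows, since $|\chi'|^{\pm1}$ is tame on $\{\operatorname{Im}>-3b/4\}$. As $A$ contains the disk $|u|\le e^{-2\pi(\ell+2)}$, the polynomial is at most $\exp(\text{tame})/Q'$ on $|u|\le e^{2\pi Q}$. This gives the first estimate. $\diamond$

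### 4.2. Iterated combs and their area

Assume condition (1). The terms with $\log\log q_{n+1}<q_n^{1/2}$ have a finite sum. Enumerate the remaining indices, starting far out, and call the corresponding quantities $Q_k,Q_k',\lambda_k$ for $k\ge1$. Then
$$Q_{k+1}\ge Q_k'\ge\exp\exp Q_k^{1/2},\qquad\sum_k t_k=\infty,\quad\text{where }t_k=\min(1,\kappa\lambda_k/Q_k).$$

Set $h_0=0$, and define inductively
$$w_k(y)=4(1+h_{k-1})^2+\sum_{i<k}Q_i^{1/4}\,\mathbf 1\{h_{k-1}+y\le h_i+6/Q_i\},$$
$$\int_0^{s_k}w_k=t_k,\qquad h_k=h_{k-1}+s_k.$$
The sum in $w_k$ makes the gaps of the comb very narrow where they cross territory that has been cut before. We have $s_k\le1/4$, and Lemma 4.1 applies at every step. Also $h_k\to\infty$, because
$$\sum_k t_k\le\sum_k4(1+h_{k-1})^2s_k+6\sum_iQ_i^{-3/4}.$$

Translate the $k$-th comb by a real number $\omega_k$, where the $\omega_k$ are independent and uniform in $[0,1]$. Conjugate the maps of Lemma 4.1 accordingly. Denote the resulting objects by $U_k,g_k^*,b_k,\chi_k,P_k$, and put
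$$\Theta_k=\chi_1\circ\dots\circ\chi_k,\qquad y_0=1,\qquad y_k=g_k^*(y_{k-1}).$$
By induction $y_k\ge b_k\ge1/Q_{k+1}$, and $\chi_k(\overline{\mathbb H}_{y_k})\subset\mathbb H_{y_{k-1}}$. So the closed Jordan domains
$$K_k=E(\Theta_k(\overline{\mathbb H}_{y_k}))\cup\{0\}$$
decrease to a full continuum $K$. By Lemma 4.1(a) their conformal radii are $O(e^{-2\pi h_k})$. Hence $0\notin\operatorname{int}K$.

**Lemma 4.2.** *Almost surely, $\mathbb H_2\setminus E^{-1}(K)$ has finite area modulo $T_1$. In particular, $0$ is a density point of $K$.*

**Proof:** Given $\xi\in\mathbb H_2$, put $\xi_k=\Theta_k^{-1}(\xi)$ as long as this point is defined and lies in $\mathbb H_{y_k}$. At the first step where this fails, we say that $\xi$ is *lost*. We say that $\xi$ is *exposed* at step $k$ if $\xi_{k-1}$ is defined and $\operatorname{Im}\xi_{k-1}<s_k+4/Q_k$.

By Lemma 4.1(b), a point can be lost at step $k$ in only two ways.

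First, we may have $y_{k-1}<\operatorname{Im}\xi_{k-1}<y_{k-1}+Q_k^{-1/2}$. Koebe's theorem gives $|\Theta_{k-1}'|\le C/b_{k-1}\le C\log Q_k$ on $\mathbb H$. So the areas of these sets are summable.

Second, $\xi$ may be exposed and too close to a gap of the comb. Given $\omega_1,\dots,\omega_{k-1}$, this has probability at most $4/w_k(\operatorname{Im}\xi_{k-1}+1/Q_k)$. By Lemma 4.1(a),
$$\operatorname{Im}\xi_{k-1}-s_k-2/Q_k\le\operatorname{Im}\xi_k\le(\operatorname{Im}\xi_{k-1}-s_k)_++1/Q_k.$$
If the first exposure is at step $k$, then $k\ge1+h_{k-1}\ge\operatorname{Im}\xi-1$. The probability at that step is therefore at most $(\operatorname{Im}\xi-1)^{-2}$.

If $i<k$ are consecutive exposures, then $\operatorname{Im}\xi_i\le5/Q_i$, and so
$$h_{k-1}+\operatorname{Im}\xi_{k-1}+1/Q_k\le h_i+6/Q_i.$$
The probability at step $k$ is then at most $4Q_i^{-1/4}$. Altogether, the probability of being lost in the second way is at most
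$$(\operatorname{Im}\xi-1)^{-2}+4\sum_{i\ge\operatorname{Im}\xi-1}Q_i^{-1/4}.$$
This is integrable over $\mathbb H_2/\mathbb Z$, and Fubini's theorem completes the proof. $\diamond$

Fix $(\omega_k)$ for which the conclusion holds.

### 4.3. Positive area hedgehogs

We first locate places where orbits can escape. Put $x_0=0$. Choose inductively $x_k\in\mathbb R$ so that $\chi_k(x_k)$ is a point of height $1/Q_k$ on a midline of $U_k$ nearest to $x_{k-1}$. Let $O_k=B(x_k,b_k/2)$. By Koebe's theorem, $\chi_k(O_k)\subset B(x_{k-1},10/Q_k)$, which lies in $O_{k-1}$ for $k\ge2$. Hence every $\Theta_k(O_k)$ is disjoint from $\mathbb H_{1/2}$.

Let $A_k$ be the strip $-b_k/4\le\operatorname{Im}\xi\le-b_k/8$. Let $\rho_k$ be a smooth function of $\operatorname{Im}\xi$ with values in $[0,1]$, equal to $0$ below $A_k$ and $1$ above it, with gradient $O(1/b_k)$.

Fix $N$, and for this $N$ replace $P_{N+1}$ by $T_\alpha$. Start with the map $P_1$ on $\mathbb H_{-1/2}$. For $k=1,\dots,N$ in turn, redefine it on $\Theta_k(\mathbb H_{-b_k/3})$ so that in the coordinate $\Theta_k$ it is
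$$(1-\rho_k)\,\chi_k^{-1}P_k\chi_k+\rho_kP_{k+1}.$$
By Lemma 4.1(c), this expression differs from $T_\alpha$ by at most $b_k^4/Q_k'$, and its derivative differs from the identity by $O(b_k^3/Q_k')$. It is therefore an embedding, and it agrees with the previous map near the boundary line. The final map $F_N$ is a smooth embedding commuting with $T_1$. It is holomorphic off the sets $\Theta_k(A_k)$, and it equals $\Theta_NT_\alpha\Theta_N^{-1}$ on $\Theta_N(\mathbb H)$.

Consider an orbit starting in $\Theta_k(A_k)$. In the coordinate $\Theta_k$ it stays within $b_k^4$ of an orbit of $T_\alpha$ for $Q_k'$ steps. During this time it meets no other $\Theta_j(A_j)$, and it enters $\Theta_k(O_k)$ modulo $1$. So it leaves $\mathbb H_{1/2}$, having accumulated a Beltrami coefficient of size $O(b_k^3)$.

Pass to the coordinate $z=E(\xi)$. Define $\mu_N$ as in Lemma 3.1, using the exit time from $\mathbb D_{e^{-\pi}}$. Then $\|\mu_N\|_\infty\le1/2$, and $\mu_N=0$ on $K_N$. The straightened map $f_N=\theta_NF_N\theta_N^{-1}$ is univalent on $\theta_N(\mathbb D_{e^{-\pi}})$. It has multiplier $e^{2\pi i\alpha}$ at $0$ and preserves $\theta_N(K_N)$.

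Along a subsequence, $\theta_N$ converges to a quasiconformal map $\theta$, and $f_N$ converges to a univalent map $f$ on $\theta(\mathbb D_{e^{-\pi}})$. Since $K_N$ decreases to $K\subset\overline{\mathbb D}_{e^{-2\pi}}$, the set $\theta(K)$ is a Siegel compact of $f$. It does not contain $0$ in its interior, so it is a hedgehog. Quasiconformal maps preserve density points [GK], so $0$ is a density point of $\theta(K)$.

This proves (1)⇒(2). Theorem 1.2 gives (2)⇒(3), and (3)⇒(2) is trivial.

## 5. Arithmetic obstructions

By Corollary 2.4 it suffices to consider a regular hedgehog $L$. Fix $\tau=2\tau_0$, and write $\Omega_n=\Omega_n(\tau)$ and $\Omega_n'=\Omega_n(\tau/2)$. Throughout, $n$ is large and constants are independent of $n$. Note that $\Omega_n'\subset\Omega_{n-1}$.

Let $g_n$ be the Green function of $\Omega_n$ with pole at $0$, divided by $2\pi$ and extended by $0$. Define $H_n$ by
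$$u_n:=g_n+H_n=-\tfrac1{2\pi}\log|z|+o(1)\qquad(z\to0).$$
Since $0\notin\operatorname{int}L$, we have $H_n\to\infty$. Put $t_n=\sup\{g_{n-1}(z):z\notin\Omega_n\}$. The maximum principle gives
$$g_n\ge g_{n-1}-t_n,\qquad H_n\le H_{n-1}+t_n.\tag{5.1}$$

### 5.1. Approximate linearization

**Lemma 5.1.** *For fixed $0<\sigma<\tau$, we have $g_n\asymp1/q_{n+1}$ on $\partial\Omega_n(\sigma)$. Moreover $|g_n\circ f^j-g_n|\le C/q_{n+1}$ on $\Omega_n$ for $0\le j\le2q_{n+1}$.*

**Proof:** Write $g^{\sigma'}$ for the corresponding function of $\Omega_n(\sigma')$. Let $\Gamma=\partial\Omega_n(\sigma)$ and $\sigma<\sigma'<\sigma''$. Lemma 2.1(a) and the Schwarz lemma give $g^{\sigma''}\circ f^j\ge g^{\sigma'}$. By Lemma 2.1(b) and Harnack's inequality,
$$\max_\Gamma g^{\sigma'}\le C\min_\Gamma g^{\sigma''}.$$
The modulus of the annulus between $\Gamma$ and $\partial\Omega_n(\sigma')$ lies between $\min_\Gamma g^{\sigma'}$ and $\max_\Gamma g^{\sigma'}$. It is comparable to $1/q_{n+1}$, as the uniformly quasiconformal coordinates $(\int dx/m_n,\ y/m_n(x))$ show. Taking first $\sigma'=\tau$ and then $\sigma''=\tau$ proves the first assertion.

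For the second, both terms are $O(1/q_{n+1})$ outside $\Omega_n'$, and their difference is harmonic inside $\Omega_n'$. $\diamond$

Write $q=q_n$. Let $\varphi:\mathbb H\to\Omega_{n-1}\setminus\{0\}$ be a $1$-periodic covering with $g_{n-1}\circ\varphi=\operatorname{Im}$. For $0\le j\le2q$, the map $f^j$ lifts on $\mathbb H_{C/q}$ to $F^j=T_{j\alpha}+e_j$, where $e_j$ is $1$-periodic and vanishes at $i\infty$. Lemma 5.1 gives $|\operatorname{Im}e_j|\le C/q$. Hence
$$|e_j'|\le Cq^{-1/2},\qquad|e_j|\le C(\log q)/q\qquad\text{on }\mathbb H_{q^{-1/2}}.\tag{5.2}$$

**Lemma 5.2.** *There is $r=C_1/q$ with the following property. If $\xi,\xi'$ have the same height, at least $2q^{-1/2}$, then $|F^j(\xi)-\xi'|<r$ modulo $1$ for some $0\le j\le2q$.*

**Proof:** By (5.2), some iterate $\xi_1=F^j(\xi)$ with $j<q$ is within $C(\log q)/q$ of $\xi'$. Choose $0\le i<q$ with $i\alpha$ within $2/q$ of $\operatorname{Re}(\xi'-\xi_1)$ modulo $1$. For $0\le l<q$, the relation $F^iF^l=F^lF^i$ gives
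$$e_i(F^l\xi_1)-e_i(\xi_1)=e_l(F^i\xi_1)-e_l(\xi_1)=O(q^{-3/2}\log q).$$
The points $F^l\xi_1$ are $C(\log q)/q$-dense along the horizontal line through $\xi_1$. So on that line $e_i$ is constant up to $O(q^{-3/2}\log q)$. Its mean is zero, so $e_i(\xi_1)=o(1/q)$. The iterate $F^{i+j}$ has the required property. $\diamond$

**Lemma 5.3.** *On $\{g_{n-1}\ge t_n+2q^{-1/3}\}$ we have*
$$|u_n-u_{n-1}|\le Cq^{-2/3},\qquad|\nabla(u_n-u_{n-1})|\le Cq^{-1/3}|\nabla u_{n-1}|.$$

**Proof:** Put $d=q^{-1/3}$. On $\mathbb H_{t_n}$, the function $g_n\circ\varphi$ is the imaginary part of a univalent map commuting with $T_1$. By Koebe's theorem its gradient is $O(1/d)$ on $\mathbb H_{t_n+d/2}$. Lemmas 5.1 and 5.2 then bound its oscillation on the line of height $t_n+d$ by $C/(qd)$. The function $(u_n-u_{n-1})\circ\varphi$ is harmonic and vanishes at $i\infty$, so it is $O(1/(qd))$ above that line. The gradient estimate follows. $\diamond$

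### 5.2. Holes

The next lemma limits how much area can be bounded by approximate trajectories of a vector field.

**Lemma 5.4.** *There is $c>0$ with the following property. Let $N\ge1$, and let $v$ be holomorphic on $\mathbb D_5$ with*
$$\log|v|\le5N,\qquad\log|v|\le2-N\ \text{ on }\mathbb D_5\cap\mathbb H_2,\qquad\sup_{\mathbb D_1}|v|\ge\tfrac12.$$
*Let $\Omega\subset\mathbb D_5$ be an open set with simply connected components, not containing $\mathbb D_1$. Suppose that its boundary in $\mathbb D_5$ consists of smooth curves whose positive tangent is within angle $\pi/8$ of $v$. Suppose also that on every disk in $\Omega$, the function $1/v$ has an injective primitive. Then $\mathbb D_5\setminus\Omega$ has area at least $c$.*

**Proof:** Suppose that the areas tend to $0$ along a sequence $(v_k,\Omega_k,N_k)$.

We use the following observation, also after rescaling. If constant multiples of $v_k$ converge near $z_0$ to a function not vanishing at $z_0$, then a fixed neighbourhood of $z_0$ lies in $\Omega_k$ for large $k$. Indeed, near $z_0$ a segment with direction close to $-iv_k(z_0)$ can cross $\partial\Omega_k$ only outwards. So a point outside $\Omega_k$ would be the vertex of a sector of definite size outside $\Omega_k$.

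Suppose first that $N_k$ is bounded. A subsequence of $v_k$ converges to a function that is not identically zero. A circle $|z|=\rho\in(1,2)$ avoiding its zeros then lies in $\Omega_k$ for large $k$. So does its interior, a contradiction.

Suppose now that $N_k\to\infty$. A subsequence of $N_k^{-1}\log|v_k|$ converges in $W^{1,1}_{\rm loc}$ to a subharmonic function $\sigma$. We have $\sigma\le-1$ on $\mathbb D_5\cap\mathbb H_2$, and $\sup_{\overline{\mathbb D}_1}\sigma\ge0$ by Hartogs' lemma. Hence $a=2\partial\sigma$ is non-zero on a set of positive area, and $a_k=v_k'/(N_kv_k)\to a$ in $L^1_{\rm loc}$.

By Fubini's theorem and continuity of translations in $L^1$, we may pass to a subsequence so that the following hold for almost every $z$:

- the functions $w\mapsto a_k(z+w/N_k)$ tend to the constant $a(z)$ in $L^1_{\rm loc}(\mathbb C)$;
- the complements of $N_k(\Omega_k-z)$ have area tending to $0$ in every disk.

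Fix such a $z$ with $a(z)\ne0$. These functions of $w$ are logarithmic derivatives, so their residues are positive integers. Applying $\bar\partial$ shows that their poles leave every compact set. Thus the convergence is locally uniform, and
$$v_k(z+w/N_k)/v_k(z)\to e^{a(z)w}.$$
By the observation, $N_k(\Omega_k-z)$ eventually contains any given disk. Hurwitz's theorem now makes $e^{-a(z)w}$ injective on $\mathbb C$, which is absurd. $\diamond$

**Proposition 5.5.** *Put $\epsilon_n=q_n^{-1/2}+q_n^{-1}\log\log q_{n+1}$. Let $0\le y<y'\le t_n$, and let $I$ be an interval with $q^{-1/2}\le|I|\le1$. Then*
$$\operatorname{area}\bigl((I\times[y,y'])\setminus\varphi^{-1}(L)\bigr)\ge c\,|I|\,(y'-y-C\epsilon_n).$$

**Proof:** Write $X_n=v\,\partial_\xi$ in the coordinate $\varphi$. Then $v$ is $1$-periodic and $v(i\infty)=q_n\alpha-p_n$. Put $h=F^q-\mathrm{id}-p_n$. At heights at least $\frac32q^{-1/2}$, estimate (5.2) and Koebe's theorem for $\log\varphi$ give $v=(1+o(1))h$. Also
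$$h(F^j\xi)=F^j(\xi+h(\xi))-F^j(\xi)=(1+o(1))h(\xi).$$
So $|v|\le1$ and $|v\circ F^j|\ge|v|/2$ on $\overline{\mathbb H}_{2q^{-1/2}}$.

The function $M(y)=\max_{\operatorname{Im}\xi=y}\log|v|$ is convex and non-increasing. For $y\ge2q^{-1/2}$ it lies between $-\log(2q_{n+1})$ and $0$. Thus $D_i=M(ir)-M((i+1)r)$ is non-increasing and at most $\log(2q_{n+1})$ in that range. Call $i$ *good* if
$$(i-5)r\ge2q^{-1/2}\qquad\text{and}\qquad1+D_{i-5}\le2(1+D_{i+1}).$$
All but $O(q^{1/2}+\log\log q_{n+1})=O(\epsilon_n/r)$ positive integers are good.

Let $i$ be good with $ir<t_n$, and let $\xi$ have height $ir$. By Lemma 5.2, the disk $B(\xi,r)$ contains a point where $|v|\ge\frac12e^{M(ir)}$.

The complement of $\Omega_n$ is connected and unbounded, so the line of height $ir$ contains a point outside $\varphi^{-1}(\Omega_n)$. By Lemma 2.1(a), its first $2q$ iterates lie outside $\varphi^{-1}(\Omega_n')$. By Lemma 5.2, one of them lies in $B(\xi,r)$ modulo $1$.

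Rescale $B(\xi,5r)$ to $\mathbb D_5$. In view of Lemma 2.2, we may apply Lemma 5.4 to $\pm e^{-M(ir)}v$ and $\varphi^{-1}(\Omega_n')$, with $N=1+D_{i-5}$. So a definite proportion of $B(\xi,5r)$ lies outside $\varphi^{-1}(L)$. Summing over such disks proves the proposition. $\diamond$

### 5.3. Density at the fixed point

**End of the proof of Theorem 1.1:** Suppose that the series in (1) converges, so that $\sum\epsilon_n<\infty$. Fix a large $n_0$, and define
$$B_{n_0}=H_{n_0}+1,\qquad B_n=\max(B_{n-1},\,H_{n-1}+t_n)+3q_n^{-1/3}.$$
By (5.1), $B_n>H_n$, so $B_n\to\infty$. By Lemma 5.3, the disk $\{u_n>B_n\}$ lies inside $\{u_{n-1}>B_n-q_n^{-1/3}\}$. The errors in that lemma are summable. Therefore, uniformly in $n$,
$$u_n=-\tfrac1{2\pi}\log|z|+O(1),\qquad|\nabla u_n|\asymp1/|z|\qquad\text{on }\{u_n>B_n\}.$$

The annuli $\{B_{n-1}<u_{n-1}<H_{n-1}+t_n\}$, some of which may be empty, are pairwise disjoint. By Proposition 5.5, the part of the $n$-th annulus outside $L$ has area at least
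$$c\bigl(B_n-B_{n-1}-3q_n^{-1/3}-C\epsilon_n\bigr)$$
in the metric $|dz|/|z|$. Summing over $n_0<n\le N$, we find that the complement of $L$ has area at least $cB_N-C$ in this metric within an annulus $\{C^{-1}e^{-2\pi B_N}<|z|<C\}$. If $0$ were a density point of $L$, this area would be $o(B_N)$. Hence (2) implies (1). $\diamond$

### 5.4. Hedgehogs of zero area

**Proof of Theorem 1.4:** Write $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Take $a_{n+1}=1$ except along a sequence $n=n_k$, where $a_{n+1}=\lceil e^{q_n}\rceil$. Make this sequence so sparse that $q_{n_k}\ge q_{n_{k-1}+1}^{10}$. Then $\alpha$ is not a Brjuno number, and $\epsilon_n=O(q_n^{-1/2})$.

Suppose that $L$ has positive area, and let $z\ne0$ be a density point of $L$. Since $L$ has empty interior, $\operatorname{dist}(z,\partial\Omega_n)\to0$, and so $y_n:=g_n(z)\to0$. By Koebe's theorem, $L$ has density tending to $1$ in hyperbolic balls of $\Omega_n$ of any fixed radius about $z$.

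First, $q_{n+1}y_n\to\infty$. Otherwise Lemma 5.1 would place $z$, for infinitely many $n$, at bounded hyperbolic distance from a point $w\in\partial\Omega_n'$. But $\operatorname{dist}(w,L)\asymp\operatorname{dist}(w,\partial\Omega_n)$, so a hyperbolic ball of definite radius about $w$ misses $L$.

If $a_{n+1}=1$, then $\Omega_n\supset\Omega_{n-1}(\tau/3)$, and Lemma 5.1 gives $t_n\le C/q_n$. The same lemma and the inclusion $\Omega_n'\subset\Omega_{n-1}$ give $g_n\le g_{n-1}+C/q_n$. Together with (5.1), this shows that
$$y_n\ge y_{n-1}-C/q_n,\qquad u_n(z)\le u_{n-1}(z)+C/q_n.$$

Now let $n=n_k$ with $k$ large. Summing the first inequality over the preceding run of ones gives
$$y_{n-1}\ge y_{n_{k-1}}-\frac{C}{q_{n_{k-1}+1}}\ge\frac1{q_{n_{k-1}+1}}\ge q_n^{-1/10}.$$
Suppose that $t_n\ge y_{n-1}/2$. Apply Proposition 5.5 to a rectangle of width $y_{n-1}$ below a lift of $z$, between heights $y_{n-1}/4$ and $y_{n-1}/2$. A definite proportion of it lies outside $\varphi^{-1}(L)$, contradicting the density of $L$ near $z$. Hence $t_n<y_{n-1}/2$, and Lemma 5.3 gives $u_n(z)\le u_{n-1}(z)+Cq_n^{-2/3}$.

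In both cases the increments are summable, so $u_n(z)$ is bounded above. This contradicts $u_n(z)\ge H_n\to\infty$. $\diamond$

## References

[B08] K. Biswas, *Hedgehogs of Hausdorff dimension one*, Ergodic Theory Dynam. Systems 28 (2008).

[B16] K. Biswas, *Positive area and inaccessible fixed points for hedgehogs*, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1010.4496.

[BCR] X. Buff, A. Chéritat, P. Roesch, *Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points*, arXiv:2606.24833.

[C] A. Chéritat, *Relatively compact Siegel disks with non-locally connected boundaries*, Math. Ann. 349 (2011).

[Che] D. Cheraghi, *Typical orbits of quadratic polynomials with a neutral fixed point: non-Brjuno type*, Ann. Sci. Éc. Norm. Supér. 52 (2019).

[DLZ] D. Dudko, Y. Luo, R. Zhang, *Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials*, arXiv:2610.37468.

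[FW] F. Forstnerič, E. F. Wold, *Bordered Riemann surfaces in $\mathbb C^2$*, J. Math. Pures Appl. 91 (2009).

[GK] F. W. Gehring, J. C. Kelly, *Quasi-conformal mappings and Lebesgue density*, Ann. of Math. Studies 79 (1974).

[L] W. R. Lim, *Lebesgue measure of the postcritical set of neutral quadratic polynomials*, arXiv:2609.35563.

[PM93] R. Pérez-Marco, *Sur les dynamiques holomorphes non linéarisables et une conjecture de V. I. Arnold*, Ann. Sci. Éc. Norm. Supér. 26 (1993).

[PM97] R. Pérez-Marco, *Fixed points and circle maps*, Acta Math. 179 (1997).

[PM18] R. Pérez-Marco, *On quasi-invariant curves*, arXiv:1802.06726.

[PM26] R. Pérez-Marco, *Unique ergodicity of hedgehogs*, arXiv:2609.28797.

[S] M. Shishikura, *On the quasiconformal surgery of rational functions*, Ann. Sci. Éc. Norm. Supér. 20 (1987).

[Y84] J.-C. Yoccoz, *Conjugaison différentiable des difféomorphismes du cercle dont le nombre de rotation vérifie une condition diophantienne*, Ann. Sci. Éc. Norm. Supér. 17 (1984).

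[Y95] J.-C. Yoccoz, *Théorème de Siegel, nombres de Bruno et polynômes quadratiques*, Astérisque 231 (1995).
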